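\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\Z}{{\mathbf Z}}
\newcommand{\Q}{{\mathbf Q}}
\newcommand{\R}{{\mathbf R}}
\newcommand{\TT}{\mathbf T}
\newcommand{\OO}{\mathcal O}
\newcommand{\tr}{\operatorname{trace}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Nm}{\operatorname{N}}
\newcommand{\ent}{\operatorname{ent}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\eps}{{\epsilon}}

\begin{document}

\title[The critical size of kicks]
{The critical size of kicks for cat maps and stable mixing in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $h\in SL(d,\Z)$ act on the torus $\TT^d=\R^d/\Z^d$. A sequence of
{\em kicks} $\Phi=\{\phi_1,\phi_2,\dots\}\subset SL(d,\Z)$ and an integer
period $t\geq 1$ define the {\em kicked system} \cite{PR1}
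\begin{equation}\label{kicked}
f^{(n)}(t)=\phi_nh^t\cdots\phi_2h^t\phi_1h^t .
\end{equation}
It is {\em mixing} if for all $F_1,F_2\in L^2(\TT^d)$ the correlations
$$
C(F_1,F_2;f^{(n)})=\int (F_1\circ f^{(n)})F_2-\int F_1\int F_2
$$
tend to zero. One calls $h$ {\em stably mixing} if, whenever the kicks have
bounded traces, the system is mixing for all $t>t_0(\Phi)$.

Polterovich and Rudnick \cite{PR2} proved that a hyperbolic
$h\in SL(2,\Z)$ is stably mixing exactly when it is not conjugate to
$h^{-1}$. They raised two problems: to find the critical size of kicks under
which mixing survives, and to understand higher dimensions. In this paper we
solve the first problem, and we solve the second for kicks with bounded
traces.

For $g\in SL(2,\Z)$ let $\ent(g)$ be the logarithm of the spectral radius,
which is the topological entropy of $g$. We measure the kicks by their
{\em mean entropy}
$$
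H(\Phi)=\limsup_{n\to\infty}\frac1n\sum_{i=1}^n\ent(\phi_i).
$$

\begin{thm}\label{thm: main}
Let $h\in SL(2,\Z)$ be hyperbolic and not conjugate to its inverse.
\begin{enumerate}
\item[(a)] If $t>4+H(\Phi)/\ent(h)$, then the kicked system is mixing, and
correlations of H\"older observables decay exponentially.
\item[(b)] If $t\geq4$ and $|\tr(\phi_i)|\leq|\tr(h^{t-4})|$ for all $i$,
then the kicked system is mixing.
\item[(c)] The constant $4$ is optimal in both statements. For
$h=\left(\begin{smallmatrix}3&2\\1&1\end{smallmatrix}\right)$ and each
$t\geq4$, mixing is destroyed by some $\Phi$ with $H(\Phi)=(t-4)\ent(h)$. For
$t=3$ it is destroyed by a periodic sequence of elliptic kicks.
\end{enumerate}
\end{thm}

The kicks $\phi_i=h^{-t}$ always destroy mixing. So for every such $h$ the
critical trace lies between $|\tr(h^{t-4})|$ and $|\tr(h^t)|$. More
precisely, the critical mean entropy is $(t-\kappa(h)+o(1))\ent(h)$ as
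$t\to\infty$, where $\kappa(h)\in[0,4]$ is given by a variational formula
(Theorem~\ref{thm: threshold} below). We can also say exactly which
hypotheses on the traces may replace boundedness in the theorem of
\cite{PR2}.

\begin{thm}\label{thm: growth}
Let $h\in SL(2,\Z)$ be hyperbolic and let $M_1,M_2,\ldots\geq2$. Suppose that
$h$ is not conjugate to its inverse and that
$\sup_n(M_1\cdots M_n)^{1/n}<\infty$. Then all kicks with
$|\tr(\phi_i)|\leq M_i$ give a mixing system for large $t$. If either
assumption fails, a single such sequence of kicks destroys mixing for every
$t$.
\end{thm}

The method of \cite{PR2} is to construct quasi-morphisms. Combined with the
trace estimate in \cite[\S5]{PR2}, it would give the first half of
Theorem~\ref{thm: growth}, with a non-sharp value of $t_0$. We use instead the
following sharp inequality.

\begin{thm}\label{thm: inequality}
Let $h\in SL(2,\Z)$ be hyperbolic and not conjugate to its inverse. If
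$h^N=g_1\cdots g_n$ in $SL(2,\Z)$ with $N\geq0$ and $n\geq3$, then
$$
\ent(g_1)+\dots+\ent(g_n)\geq(N-4n+6)\ent(h).
$$
For $h=\left(\begin{smallmatrix}3&2\\1&1\end{smallmatrix}\right)$ equality is
attained for every $n$.
\end{thm}

The proof uses surface diagrams, a technique going back to Culler
\cite{Culler}. Ivanov and Klyachko \cite{IK} used diagrams to bound
factorizations of powers in free products into commutators and conjugates of
elements of the free factors. Clay, Forester and Louwsma \cite{CFL} proved
that the elements $h$ above have stable commutator length at least $1/12$. The
extremal elements there are products of an element of order two and an element
of order three \cite{St}, and so is our example. The new feature of
Theorem~\ref{thm: inequality} is that the factors are arbitrary and each is
charged exactly its entropy.

In higher dimensions stable mixing disappears, as a simple consequence of
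bounded generation.

\begin{thm}\label{thm: unipotent}
No element $h\in SL(d,\Z)$, $d\geq3$, is stably mixing. In fact, given
$M_i\geq1$ with $M_i\to\infty$, there are unipotent kicks of operator norm
$\norm{\phi_i}\leq M_i$ such that for every $t$ we have $f^{(n)}(t)=1$ for
infinitely many $n$.
\end{thm}

This leaves kicks of bounded norm, that is, kicks with finitely many values.
Here the answer depends on the dimension.

\begin{thm}\label{thm: even}
Let $d=2k$. Suppose that the characteristic polynomial of $h\in SL(d,\Z)$ has
the following properties:
\begin{enumerate}
\item[(i)] it has $k$ roots inside and $k$ roots outside the unit circle;
\item[(ii)] its Galois group is $S_d$;
\item[(iii)] over some completion $\Q_v$ of $\Q$ it is a product of
irreducible quadratics with a common splitting field $F$, and $-1$ is not a
norm from $F$ to $\Q_v$.
\end{enumerate}
Then there are $\eps,t_0>0$ such that for $t>t_0$ and all kicks with
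$\norm{\phi_i}\leq e^{\eps t}$ the system is mixing, with exponential decay of
correlations for H\"older observables. Such $h$ exist in every even dimension.
\end{thm}

\begin{thm}\label{thm: three}
For every $h\in SL(3,\Z)$ there is a $3$-periodic sequence of kicks such that
the kicked system is not mixing for any $t$.
\end{thm}

For $d=2$, condition (iii) includes the criterion of \cite[\S2.5]{PR2}
involving primes $p\equiv3\pmod 4$. The dynamical part of
Theorem~\ref{thm: even} follows an observation of Burago and Kazhdan reported
in \cite{PR2}: it is enough that no kick carries an unstable vector to a
stable one. The main work is to show that no element of $SL(d,\Z)$ does so. We
do not know whether, for odd $d\geq5$, some $h$ withstands all kicks with
finitely many values.

Other later work on kicked systems includes limit theorems for stationary
kicks \cite{CLR} and the stability of the horocycle flow \cite{NS}.

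\section{Factorizations of powers}

Throughout \S\S2--3 we put $\lambda=e^{\ent(h)}$ and
$e(g)=\ent(g)/\ent(h)$. Until the end of \S3.3 we assume that $h$ is
hyperbolic and not conjugate to its inverse. Since $\tr(h)\neq0$, the same is
true in $\Gamma=PSL(2,\Z)$, where we work in this section.

\subsection{Background on words}
The group $\Gamma$ is the free product of the groups of orders $2$ and $3$
generated by
$a=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ and
$b=\left(\begin{smallmatrix}0&1\\-1&-1\end{smallmatrix}\right)$.
We call $a,b,b^{-1}$ {\em syllables}. A conjugacy class of infinite order is
represented by a cyclic word in which $a$ alternates with $b^{\pm1}$. Let
$W=\sigma_1\cdots\sigma_P$, with $\sigma_1=a$, be the word of $h$, and extend
$\sigma_j$ periodically to $j\in\Z$.

\begin{lem}\label{lem: copies}
Let $W'$ be a cyclic permutation of $W$ which begins with $a$. If the cyclic
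word of $g$ contains $m$ disjoint copies of $W'$, then $e(g)\geq m$.
\end{lem}

\begin{proof}
The word of $g$ is a product of the matrices
$ab=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and
$ab^{-1}=\left(\begin{smallmatrix}1&0\\1&1\end{smallmatrix}\right)$. Both are
entrywise at least the identity, so deleting one of them cannot increase the
spectral radius. Delete all those outside the $m$ copies.
\end{proof}

\subsection{The diagram}
Suppose that $h^N=g_1\cdots g_n$ with $N\geq1$ and $n\geq3$. Let $\Sigma$ be a
disc with $n$ holes, with outer circle $C$, and orient all its boundary circles
counterclockwise. Join two complexes with fundamental groups
$\langle a\rangle$ and $\langle b\rangle$ by an edge with midpoint $*$. The
relation gives a map from $\Sigma$ to this space which spells $W^N$ on $C$ and
the cyclic word of $g_i$ on the $i$-th hole. If $g_i$ has finite order, we send
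that boundary circle into one of the two complexes.

Make the map transverse to $*$ and discard the closed curves in the preimage of
$*$. What remains is a family of disjoint arcs, whose endpoints are exactly the
{\em gaps} between consecutive syllables. They cut $\Sigma$ into {\em pieces}.
If a piece is a disc, the product of the syllables around it is trivial, where
syllables on holes are inverted. Thus no disc piece has just one syllable. By
passing to an innermost arc, we see that {\em no arc cuts off a disc from
$\Sigma$}.

A {\em band} is a maximal sequence of arcs in which consecutive arcs bound a
disc piece with two syllables. It cannot close up, since $\Sigma$ is not an
annulus. An arc with both ends on $C$ is a {\em chord}, and an arc from $C$ to
a hole is a {\em spoke}. Mark the $N$ gaps on $C$ which precede the copies of
$W$. Any $mP$ consecutive gaps contain $m$ marks. We shall count the marks,
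using two facts.

\begin{itemize}
\item {\em A band of chords carries at most two marks.} A band of more than $P$
chords would identify a cyclic permutation of $W$ with the inverse of another
one, and $h$ would be conjugate to $h^{-1}$. So each of the two ends of the
band has at most $P$ gaps.
\item {\em A band of spokes with $m\geq1$ marks copies $W^{m-1}$ into the word
of a hole.} Different bands give disjoint subwords.
\end{itemize}

The bands of chords divide the disc bounded by $C$ into {\em cells}. The cells
are the vertices of a tree whose edges are these bands. For a cell let $\nu$ be
the number of its holes and $\delta$ its valence in the tree. If $\nu=0$, the
cell is a disc piece with $\delta$ syllables, and so $\delta\geq3$ by the
maximality of bands.

\begin{lem}\label{lem: cell}
A cell with $\nu\geq1$ contains at most $\delta+2\nu-2$ bands of spokes. Hence
its spokes carry at most $\delta+2\nu-2+\sum e(g_i)$ marks, the sum being over
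its holes.
\end{lem}

\begin{proof}
Let $A\geq1$ be the number of bands, and suppose that they reach $\nu'$ holes.
Collapse the outer boundary of the cell to a point, each hole to a point, and
each band to an edge. This gives a connected bipartite graph on the sphere with
$A-\nu'+1$ faces. A face of length two contains one of the $\nu-\nu'$ other
holes, or one of the $\delta$ boundary chords of the cell. Otherwise it would be
a disc piece with two syllables, since no arc cuts off a disc, and this
contradicts the maximality of bands. All other faces have length at least four.
Therefore
$$
2A\geq4(A-\nu'+1)-2(\delta+\nu-\nu'),
$$
and $A\leq\delta+\nu+\nu'-2\leq\delta+2\nu-2$. The count of marks follows from
Lemma~\ref{lem: copies}.
\end{proof}

\subsection{Terminal cells}
Call a cell {\em terminal} if $\nu=\delta=1$. For these cells we must save one
more mark.

\begin{lem}\label{lem: terminal}
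Let $g$ be the element at the hole of a terminal cell. The spokes of the cell
and the adjacent band of chords together carry at most $2+e(g)$ marks.
\end{lem}

\begin{proof}
Let there be $x$ chords and $y$ spokes. Their ends on $C$ are $2x+y$
consecutive gaps. We may assume that $y>0$. By Lemma~\ref{lem: cell} the spokes
form one band. The rest of the cell is a disc, which contains no further arcs.
So it is a piece with three syllables. These must be equal and of order three.
Shifting indices, we find that the two which lie on $C$ are
$\sigma_0=\sigma_y=b^{\pm1}$, and that the word of $g$ is
$\sigma_1\cdots\sigma_{y-1}\sigma_y^{-1}$.

Put $J=\{j\in\Z:\sigma_{-j}\sigma_{y+j}\neq1\}$. This set contains $0$ and is
invariant under $j\mapsto j+P$ and $j\mapsto-y-j$. The chords show that it
misses $1,\dots,x-1$. Write $y=mP+y_0$ with $0\leq y_0<P$.

{\bf Case 1: $y_0>0$.} Then $P-y_0\in J$, so $x\leq P-y_0$ and
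$2x+y\leq(m+2)P$. Lemma~\ref{lem: copies} gives $e(g)\geq m$.

{\bf Case 2: $y_0=0$ and $J\neq P\Z$.} Now $J=-J$, so $J$ meets $(0,P/2]$. Thus
$x\leq P/2$ and $2x+y\leq(m+1)P$. Lemma~\ref{lem: copies} gives $e(g)\geq m-1$.

{\bf Case 3: $y_0=0$ and $J=P\Z$.} We have $2x+y\leq(m+2)P$ and $m\geq1$. The
word $\sigma_1\cdots\sigma_{P-1}$ is its own inverse, so it is an involution.
Put $u=\sigma_1\cdots\sigma_P$. Then $u$ is conjugate to $h$, and $g$ to
$u^m\sigma_0$. Lift to $SL(2,\Z)$ with $\tr(u)>0$, and put
$\tau_j=\tr(u^j\sigma_0)$. We have $\tau_{-1}=0$, $\tau_0=\pm1$ and
$\tau_{j+1}=(\lambda+\lambda^{-1})\tau_j-\tau_{j-1}$. Hence
$$
|\tau_m|=\lambda^m+\lambda^{m-2}+\dots+\lambda^{-m}\geq\lambda^m+\lambda^{-m},
$$
which means that $e(g)\geq m$.

In each case the number of marks is at most $2+e(g)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm: inequality}}
The case $N=0$ is trivial. Otherwise let $E$ be the number of bands of chords.
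Since they are the edges of a tree, $2E=-6+\sum(6-2\delta)$, summed over the
cells. As $n\geq3$, no band joins two terminal cells. So
Lemmas~\ref{lem: cell} and~\ref{lem: terminal} give
$$
N\leq2E+\sum_{i=1}^ne(g_i)+{\sum}'(\delta+2\nu-2),
$$
where $\sum'$ is over the non-terminal cells with $\nu\geq1$.

Substitute the formula for $2E$. A cell with $\nu=0$ contributes
$6-2\delta\leq0$, and a terminal cell contributes $4$. Any other cell has
$\nu\geq2$ or $\delta\geq2$, and contributes $2\nu+4-\delta\leq4\nu$. Thus
$N\leq4n-6+\sum e(g_i)$, as claimed.

For the case of equality, write
$$
h=\begin{pmatrix}3&2\\1&1\end{pmatrix}=a\beta,\qquad
\beta=\begin{pmatrix}1&1\\-3&-2\end{pmatrix},\qquad\beta^3=1.
$$
The word of $h$ is $ababab^{-1}$. It is not a cyclic permutation of its
inverse, so $h$ is not conjugate to $h^{-1}$. Put $z_n=\beta h^{4(n-1)}$. Then
$$
z_{n+1}=\beta(az_na)\beta(a\beta a)\beta
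=\beta(az_na)\beta^{-1}\cdot\beta^2(a\beta a)\beta^{-2}.
$$
By induction $z_n$ is a product of $n$ conjugates of $\beta$, and so is
$(az_{n-1}a)\beta=h^{4n-6}$. Adjusting one sign, we obtain $h^{4n-6}$ as a
product of $n$ elliptic elements of $SL(2,\Z)$. \qed

\section{Mixing and the critical size}

\subsection{Decay of correlations}
Frequencies are row vectors $v\in\Z^d$. For $f\in SL(d,\Z)$ we have
$C(F_1,F_2;f)=\sum_{v\neq0}\hat F_1(v)\hat F_2(-vf)$. Since trigonometric
polynomials are dense in $L^2$, a system is mixing if and only if for all
$v,w\neq0$ the equation $vf^{(n)}=w$ holds for only finitely many $n$ (compare
\cite[\S2]{BG}).

Put $\norm{F}_s^2=\sum_{v\ne0}\norm{v}^{2s}|\hat F(v)|^2$. This is finite if
$F$ is H\"older of order greater than $s>0$. If $\norm{v}\norm{vf}\geq M$ for
all $v\neq0$, then the Cauchy--Schwarz inequality gives
\begin{equation}\label{decay}
|C(F_1,F_2;f)|\leq M^{-s}\norm{F_1}_s\norm{F_2}_s .
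\end{equation}

We pass between kicks and factorizations by means of the identity
\begin{equation}\label{conjugates}
f^{(n)}(t)=\psi_n\cdots\psi_1h^{nt},\qquad
\psi_j=h^{(n-j)t}\phi_jh^{-(n-j)t}.
\end{equation}
For $d=2$ define
$$
\kappa=\kappa(h)=\sup\Big\{\frac1n\Big(N-\sum_{i=1}^ne(g_i)\Big):
h^N=g_1\cdots g_n,\ N\geq0,\ n\geq1\Big\}.
$$
Clearly $\kappa\geq0$. Repeating a factorization three times and applying
Theorem~\ref{thm: inequality} shows that $\kappa\leq4$.

\begin{prop}\label{prop: lower}
For all kicks, all $t$ and $n$, and all $0\neq v\in\Z^2$,
$$
\norm{v}\,\norm{vf^{(n)}(t)}\geq
\lambda^{(t-\kappa)n-2\kappa}\exp\Big(-\sum_{i=1}^n\ent(\phi_i)\Big).
$$
\end{prop}

\begin{proof}
We may assume that $v$ is primitive. Write $f=f^{(n)}(t)$ and
$c=\det(v,vf)$. In a basis where $v=(0,1)$, the lower left entry of $f$ is
$\pm c$. Multiplying $f$ on the left by a unipotent matrix fixing $v$ therefore
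changes its trace by an arbitrary multiple of $c$. If $c\neq0$, we get $f=pg$
with $p$ unipotent and $|\tr(g)|\leq|c|/2$. If $c=0$, then $\ent(f)=0$, and we
take $p=1$, $g=f$. In both cases $\ent(g)\leq\log(\norm{v}\norm{vf})$.

By \eqref{conjugates}, $h^{nt}=\psi_1^{-1}\cdots\psi_n^{-1}pg$. Hence
$nt\leq\kappa(n+2)+\sum e(\phi_i)+e(g)$, which gives the claim.
\end{proof}

\subsection{Proof of Theorem~\ref{thm: main}}
Part (a) follows from Proposition~\ref{prop: lower}, the bound $\kappa\leq4$,
and \eqref{decay}.

For (b), note that $e(\phi_i)\leq t-4$. Suppose that $vf^{(m)}=vf^{(m+l)}$ with
$v\neq0$ and $l\geq2$. Then $\phi_{m+l}h^t\cdots\phi_{m+1}h^t$ fixes $v$, so its
entropy is zero. By \eqref{conjugates} and Theorem~\ref{thm: inequality},
$$
lt\leq4(l+1)-6+l(t-4)=lt-2,
$$
which is absurd. So $vf^{(n)}=w$ has at most two solutions $n$.

For (c), note that by \eqref{conjugates} any factorization
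$h^N=g_1\cdots g_n$ yields a block of $n$ kicks, conjugate to the $g_j^{-1}$,
whose evolution is $h^{nt-N}$. Apply this to the factorization of $h^{4n-6}$
into $n$ elliptic elements. For $t=3$ and $n=6$ the evolution is the identity,
and we repeat the block periodically. For $t\geq4$, append the kick $h^{-m}$
with $m=(n+1)(t-4)+10$. The evolution of these $n+1$ kicks is the identity.
Using the blocks for $n=3,4,\dots$ in turn gives a non-mixing system with
$H(\Phi)=(t-4)\ent(h)$. \qed

\subsection{The threshold for a given cat map}
Let $H_c(t)$ be the infimum of $H(\Phi)$ over all $\Phi$ for which the system
with period $t$ is not mixing.

\begin{thm}\label{thm: threshold}
We have $H_c(t)\geq(t-\kappa(h))\ent(h)$ for every $t$, and the difference of
the two sides tends to zero as $t\to\infty$.
\end{thm}

\begin{proof}
The inequality follows from Proposition~\ref{prop: lower}. Take any
factorization $h^N=g_1\cdots g_n$, put $\kappa_0=(N-\sum e(g_i))/n$, and let
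$t\geq N/n$. Repeat the corresponding block of kicks $m$ times, and append
the kick $h^{-m(nt-N)-t}$. The evolution of these $mn+1$ kicks is the identity,
and the sum of $e(\phi_i)$ over them is $(mn+1)(t-\kappa_0)+\kappa_0$. The
average over the first $mn$ of them is $N/n-\kappa_0\leq t-\kappa_0$. Taking
$m=1,2,\dots$ in turn gives a non-mixing system with
$H(\Phi)=(t-\kappa_0)\ent(h)$. Finally, $\kappa_0$ may be taken arbitrarily
close to $\kappa$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm: growth}}
The first assertion follows from Theorem~\ref{thm: main}(a), because
$\ent(\phi_i)\leq\log M_i$. If $ghg^{-1}=h^{-1}$, then $g$ exchanges the
eigenlines of $h$ and so has trace zero. As observed in \cite{PR1}, the kicks
$g^{-1},g,g^{-1},g,\dots$ then destroy mixing for every $t$.

Now suppose that $(M_1\cdots M_n)^{1/n}$ is unbounded. Let $m_i\geq0$ be the
largest integer with $|\tr(h^{m_i})|\leq M_i$. Then $(m_1+\dots+m_n)/n$ is
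unbounded. Take $\phi_i=h^{-l_i}$ with $0\leq l_i\leq m_i$, so that
$f^{(n)}(t)=h^{nt-l_1-\dots-l_n}$. Given $t$ and any initial segment of the
$l_i$, we can extend the segment so that $l_1+\dots+l_n=nt$ for some larger
$n$. Do this successively for a list of periods in which every $t$ occurs
infinitely often. \qed

\section{Unipotent kicks in higher dimensions}

\begin{proof}[Proof of Theorem~\ref{thm: unipotent}]
By Carter and Keller \cite{CK}, for $d\geq3$ there is $\nu=\nu(d)$ such that
every element of $SL(d,\Z)$ is a product of $\nu$ elementary matrices
$1+mE_{ij}$, $i\neq j$, $m\in\Z$. Apply this to $gh^{-\nu t}$. By
\eqref{conjugates}, for each $t$ every $g$ is the evolution of $\nu$ unipotent
kicks. Let $g$ run over a finite symmetric generating set. We get a finite set
$U_t$ of unipotent matrices such that the elements $\phi h^t$, $\phi\in U_t$,
generate $SL(d,\Z)$ as a semigroup.

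Run through a list of periods in which every $t$ occurs infinitely often. When
$t$ comes up, use identity kicks until all remaining $M_i$ exceed the norms of
the elements of $U_t$. Then use kicks from $U_t$ to bring $f^{(n)}(t)$ back to
the identity.
\end{proof}

\section{Even dimensions}

\subsection{Principal minors}
Let $h$ satisfy (ii) and (iii) of Theorem~\ref{thm: even}. Choose an eigenbasis
of $h$ which is permuted by the Galois group $S_d$. In this basis a rational
matrix $\phi$ satisfies $\sigma(\phi_{ij})=\phi_{\sigma i,\sigma j}$. Write
$D(S)$ for its principal minor on $S\subset\{1,\dots,d\}$.

\begin{prop}\label{prop: minors}
Let $\phi\in GL(d,\Q)$. If $D(S)=0$ for some $S$ with $|S|=k$, then $-\det\phi$
is a norm from $F$. In particular, this cannot happen when $\det\phi=1$.
\end{prop}

\begin{proof}
Embed the splitting field in $F$. The conjugation of $F$ acts on the indices as
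an involution $i\mapsto\bar i$ without fixed points. Let $\chi$ be the quadratic
character of $\Q_v^\times$ whose kernel is the group of norms, so that
$\chi(-1)=-1$. We must show that $\chi(\det\phi)=-1$. For $k=1$ we have
$\det\phi=-\phi_{12}\overline{\phi_{12}}$, so assume that $k\geq2$.

By Galois symmetry, if one principal minor of order $l$ vanishes then all do.
We then say that {\em level $l$ vanishes}. Level $k$ vanishes, and levels $0$
and $d$ do not. If $D(T)\neq0$, let $\psi^T$ be the Schur complement of the
block $T\times T$. It is an invertible matrix indexed by the complement $T^c$,
and its principal minors are the ratios $D(T\cup S)/D(T)$. The proof has five
steps.

1) Suppose that $D(T)\neq0$, $|T|\le d-2$, and level $|T|+1$ vanishes. Then
$\psi^T$ has zero diagonal. Its other entries are nonzero, since by symmetry
they would otherwise all vanish. So level $|T|+2$ does not vanish. It follows
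that no two consecutive levels vanish. In particular level $k-1$ does not.

If level $|T|+3$ also vanishes, then
$\psi^T_{xy}\psi^T_{yz}\psi^T_{zx}=-\psi^T_{yx}\psi^T_{zy}\psi^T_{xz}$ for
distinct $x,y,z$. Thus $-\psi^T_{xy}/\psi^T_{yx}=a_x/a_y$ for some numbers
$a_x$, and $\psi^T$ is a diagonal matrix times a skew-symmetric one.

2) Suppose that level $k-2$ vanishes, so that $k\geq3$. By step 1 with
$|T|=k-3$, all the levels $k-2,k,k+2,\dots$ vanish. So $k$ is odd, and levels
$d-1$ and $d-3$ vanish. By Jacobi's formula for complementary minors, levels
$1$ and $3$ of $\phi^{-1}$ vanish. Hence
$\phi^{-1}=\operatorname{diag}(a_i)\,\omega$ with $\omega$ skew-symmetric. The
ratios $a_i/a_j$ are Galois equivariant, so by Hilbert's Theorem 90 we can take
the $a_i$ themselves to be equivariant. Then $\prod a_i$ is a norm from $F$.
Conjugation acts by a product of $k$ transpositions, so it changes the sign of
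the Pfaffian of $\omega$. Therefore $-\det\omega$ is a norm, and
$\chi(\det\phi)=-1$.

From now on we assume that level $k-2$ does not vanish.

3) Let $|U|=k-2$, $\theta=\psi^U$ and $q_{xy}=\theta_{xy}/\theta_{xx}$. Since
level $k$ vanishes, $q_{xy}q_{yx}=1$. For distinct $x,y,z\notin U$ put
$c(x,y,z)=q_{xy}q_{yz}q_{zx}$. One more step of elimination gives
\begin{equation}\label{pivot}
\psi^{U\cup\{u\}}_{xy}=\theta_{xy}\big(1-c(x,u,y)\big).
\end{equation}
By step 1 this is nonzero, so $c$ never equals $1$. Since
$c(y,u,x)=c(x,u,y)^{-1}$, for $T=U\cup\{u\}$ and $u\notin\{x,y,z\}$ we find
$$
\frac{\psi^T_{xy}}{\psi^T_{yx}}
=-\frac{\theta_{xx}q_{xu}}{\theta_{yy}q_{yu}}\,q_{xy},
\qquad
\frac{\psi^T_{xy}\psi^T_{yz}\psi^T_{zx}}{\psi^T_{yx}\psi^T_{zy}\psi^T_{xz}}
=-c(x,y,z).
$$
The left side of the last formula depends only on $T$ and $x,y,z$. So
$c(x,y,z)$ is unchanged when one element of $U$ is replaced by another. Hence
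{\em $c(x,y,z)$ does not depend on $U$}.

4) We claim that $\phi^{\top}B\phi=A$ for some invertible diagonal matrices $A$
and $B$. For $i\neq j$, split the other indices into two sets $T,T'$ of size
$k-1$, and put $\rho(j,i)=\psi^T_{ji}\psi^{T'}_{ji}$. Exchange $u\in T$ with
$u'\in T'$. By \eqref{pivot} and step 3, this multiplies the first factor by
$(1-c(j,u',i))/(1-c(j,u,i))$ and divides the second by the same number. So
$\rho(j,i)$ does not depend on the splitting.

Let $|S|=k$. Choose a nonzero column $s$ supported in $S$ with $(\phi s)|_S=0$,
and a nonzero row $r$ supported in $S^c$ with $(r\phi)|_{S^c}=0$. As level $k-1$
does not vanish, $s_i\neq0$ for $i\in S$ and $r_j\neq0$ for $j\in S^c$. Taking
$T=S\setminus\{i\}$ and $T'=S^c\setminus\{j\}$, we get
\begin{equation}\label{rank one}
\rho(j,i)=\frac{(\phi s)_j}{s_i}\cdot\frac{(r\phi)_i}{r_j}
\qquad(i\in S,\ j\in S^c).
\end{equation}
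Since $S$ is arbitrary, $\rho(j,i)/\rho(j',i)$ is independent of
$i\notin\{j,j'\}$. As $d\geq4$, it follows that $\rho(j,i)=A_i/B_j$ for some
nonzero $A_i,B_j$ and all $i\neq j$. The ratios
$A_i/B_i=\rho(j,i)\rho(i,l)/\rho(j,l)$, where $i,j,l$ are distinct, are Galois
equivariant.

Now \eqref{rank one} says that $B\phi s=\gamma r^{\top}$ and
$As=\gamma(r\phi)^{\top}$ for one scalar $\gamma$. Hence
$\phi^{\top}B\phi s=As$. For fixed $T$ of size $k-1$, the $k+1$ vectors $s$
belonging to the sets $S\supset T$ are independent, so they span
$\{y:(\phi y)|_T=0\}$. These subspaces span the whole space, and the claim
follows.

5) Let $l=1$ if $k$ is odd and $l=2$ if $k$ is even. Let $T\subset T^+$ be
conjugation invariant sets of sizes $k-l$ and $k+l$. We claim that
$-D(T^+)/D(T)$ is a nonzero norm. For $l=1$ it equals
$\psi^T_{i\bar i}\psi^T_{\bar ii}$, where $T^+\setminus T=\{i,\bar i\}$.

For $l=2$, label the four new indices so that $\bar1=2$ and $\bar3=4$. Use
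step 3 with $U=T$. Eliminating the index $4$ leaves a $3\times3$ matrix with
zero diagonal, and its determinant gives
\begin{multline*}
-\frac{D(T^+)}{D(T)}=\theta_{11}\theta_{22}\theta_{33}\theta_{44}\,
\big(1-c(1,2,4)\big)\big(1-c(3,2,1)\big)\\
\times\big(1-c(2,3,4)\big)\big(1-c(3,1,4)\big).
\end{multline*}
The eight factors form four conjugate pairs, which proves the claim.

The graph of inclusions between the invariant sets of sizes $k-l$ and $k+l$ is
connected. So $\chi(D(\cdot))$ takes one value on all the former and the
opposite value on all the latter. On the other hand, step 4 gives
$\phi^{-1}=A^{-1}\phi^{\top}B$, and by Jacobi's formula
$$
D(T^c)=\det\phi\cdot D(T)\prod_{i\in T}B_i/A_i .
$$
For invariant $T$ of size $k-l$ the last product is a norm. Thus
$\chi(\det\phi)=-1$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm: even}}
Let $P_+$ and $P_-$ be the spectral projections of $h$ for the eigenvalues
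outside and inside the unit circle. Below, $c$ and $C$ denote positive constants
depending only on $h$. For $\phi\in SL(d,\Z)$, the determinant of $P_+\phi P_+$
on the image of $P_+$ is a principal minor of order $k$. It is nonzero by
Proposition~\ref{prop: minors}. It is also a fixed polynomial, with algebraic
coefficients, in the integer entries of $\phi$. Taking its norm to $\Q$ shows
that its modulus is at least $c\norm{\phi}^{-C}$. Since
$yP_+\phi P_+=y\phi P_+-yP_-\phi P_+$, every row vector $y$ satisfies
\begin{equation}\label{transverse}
\max(\norm{y\phi P_+},\norm{yP_-})\geq c\norm{\phi}^{-C}\norm{y}.
\end{equation}

Let $0\neq v\in\Z^d$ and put $w_j=vf^{(n)}(f^{(j)})^{-1}$, so that $w_n=v$ and
$w_0=vf^{(n)}$. We have $w_{j-1}=w_j\phi_jh^t$ and
$w_{j+1}=w_jh^{-t}\phi_{j+1}^{-1}$. Hence there is $\mu>1$, depending only on
$h$, such that
$$
\norm{w_{j-1}}\geq c\mu^t\norm{w_j\phi_jP_+},\qquad
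\norm{w_{j+1}}\geq c\mu^te^{-\eps t}\norm{w_jP_-}.
$$
If $\eps$ is small and $t$ is large, \eqref{transverse} gives
$\max(\norm{w_{j-1}},\norm{w_{j+1}})\geq4\norm{w_j}$ for $0<j<n$. Starting from
$j=\lfloor n/2\rfloor$, the norms therefore grow by a factor of at least $4$ at
each step in one of the two directions. All the $w_j$ are nonzero integer
vectors, so $\norm{v}\norm{vf^{(n)}}\geq2^{n-1}$. Now apply \eqref{decay}.

It remains to find $h$. We take the companion matrix of a monic integer
polynomial of degree $d$ with constant term $1$, chosen as follows. Let it be
$3$-adically close to $\prod_{j=1}^k(x^2-(2+3\cdot9^j)x+1)$. By Krasner's lemma
this gives (iii) with $F=\Q_3(\sqrt3)$. Modulo three large primes, let it be
squarefree with irreducible factors of degrees $(d)$, $(d-1,1)$ and
$(2,1,\dots,1)$. This gives (ii). All of these are congruence conditions, and
they allow us to take the coefficient of $x^k$ much larger than the others.
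Then (i) holds by Rouch\'e's theorem. \qed

\section{Dimension three}

If $h\in SL(3,\Z)$ has an eigenvalue $\pm1$, the unkicked system is not mixing.
Otherwise its characteristic polynomial is irreducible. We may then identify
the column space $\Q^3$ with a cubic field $K$, the lattice $\Z^3$ with a
lattice $I\subset K$, and $h$ with multiplication by an element of norm one. Let
$\OO$ be the ring of integers of $K$, and let $\Tr$ and $\Nm$ be the trace and
the norm. A subscript $q$ denotes completion at the rational prime $q$. We use
the three embeddings of $K$ as coordinates.

\subsection{An identity}
Let $X$ be the variety of linear maps $\phi:K\to K$ such that $\det\phi=1$ and
$\tr(\phi\circ x)=0$ for all $x\in K$. In coordinates, the second condition
says that $\phi$ has zero diagonal. Given $\phi\in X$ and invertible $v,w$ with
$\Nm v=\Nm w$, define a linear map $\phi'$ by
\begin{equation}\label{partner}
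\phi'(yw)=(\Tr y-y)\phi(v)-\phi(yv).
\end{equation}
In coordinates, $\phi'_{ii}=0$ and $\phi'_{ik}w_k=\phi_{ij}v_j$ for
$\{i,j,k\}=\{1,2,3\}$. It follows that $\phi'\in X$. If $\Nm x=1$, then
$x_k^{-1}=x_ix_j$, and therefore
\begin{equation}\label{identity}
x\,\phi(xv)=\phi'(x^{-1}w).
\end{equation}
This is a variant of the Faddeev--LeVerrier formula for the inverse of a matrix.

Call $(v,w,\phi)$ a {\em solution} for a lattice if both $\phi$ and $\phi'$
preserve it. If we have a solution for a lattice $\Lambda$ and $c$ is
invertible, then $(cv,cw,c\phi c^{-1})$ is a solution for $c\Lambda$.
Multiplying $v$ and $w$ by a common scalar does not change $\phi'$. We shall
find solutions for all the $I_q$ and then approximate them by a solution for
$I$.

\subsection{Local solutions}

\begin{lem}\label{lem: orders}
Every order $R\subset K$ has a solution with $v=w=\phi(1)=1$. The lattice $R^*$
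dual to $R$ under the trace form also has a solution.
\end{lem}

\begin{proof}
Let $g\in SL(R/\Z)$ have order three, so that its trace is $-1$. Lift it to an
automorphism $\psi$ of $R$ fixing $1$, and put
$\phi(y)=\psi(y)-\tr(\psi\circ y)\cdot1$. Then $\phi(1)=1$, $\phi$ induces $g$,
and $\phi\in X$. With $v=w=1$, formula \eqref{partner} shows that $\phi'$
preserves $R$.

Let $M=\{y\in R^*:\Tr y=0\}$, which is dual to $R/\Z$. Transposing the above,
for each $g\in SL(M)$ of order three we get $\phi_g\in X$ which preserves $R^*$
and satisfies $\Tr\circ\phi_g=\Tr$ and $\phi_g|_M=g$. The last two properties
determine $\phi_g$ within $X$. Indeed, two such maps differ by
$y\mapsto(\Tr y)u$, where $\Tr(xu)=0$ for all $x$.

The binary cubic form $\Nm(g^2v)-\Nm(v)$ on $M$ vanishes on the two complex
eigenlines of $g$. So it has a rational zero $v\neq0$. Put $w=g^2v=-v-gv$ and
$\phi=\phi_g$. Formula \eqref{partner} gives $\Tr\circ\phi'=\Tr$ and
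$\phi'(w)=gv=g^{-1}w$. On $M\otimes\Q$ both $\phi'$ and $g^{-1}$ have
characteristic polynomial $z^2+z+1$. As they agree on $w$, they coincide. Thus
$\phi'=\phi_{g^{-1}}$, which preserves $R^*$.
\end{proof}

\begin{lem}\label{lem: local}
For every prime $q$ there is a solution for $I_q$ over $\Q_q$.
\end{lem}

\begin{proof}
Let $R=\{x\in K:xI\subset I\}$. By Lemma~\ref{lem: orders} it suffices to show
that $I_q$ is a multiple of $R_q$ or of $R_q^*$. This fact goes back to Faddeev
\cite{Faddeev}, and we recall the proof.

The three-dimensional commutative algebra $R/qR$ acts faithfully on $V=I/qI$.
By Nakayama's lemma we need only show that $V$ or its dual is a cyclic module.
If the algebra is not local, its factors act on summands of dimension at most
two. Each factor then has the same dimension as its summand, and $V$ is cyclic.
If the algebra is a field, $V$ is cyclic as well. Otherwise its maximal ideal
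$\mathfrak m$ has dimension two. If $V$ is not cyclic, then $\mathfrak mV$ is a
line. Thus $\mathfrak m$ is a two-dimensional space of maps from $V$ to this
line. Their common kernel is one-dimensional, and so the dual of $V$ is cyclic.
\end{proof}

\subsection{Strong approximation}

\begin{lem}\label{lem: approx}
Let $S$ be a finite set of primes and let $\phi_q\in X(\Q_q)$ for $q\in S$.
There is $\phi\in X(\Q)$ which is arbitrarily close to $\phi_q$ for $q\in S$ and
preserves $\OO_q$ for $q\notin S$.
\end{lem}

\begin{proof}
We can perturb $\phi_q$ within $X(\Q_q)$ by composing it on either side with
elements of $K_q$ near $1$ and rescaling by a cube root near $1$. In this way we
first make $\phi_q(1)$ invertible. Then we arrange that $\phi_q(1)\in\Q_qm$ for
a single $m\in K\setminus\Q$ and all $q\in S$. Let $u\in\OO$ be a nonzero
rational multiple of $3m-\Tr m$, with $u^3=A+Bu$. Add to $S$ the primes
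dividing $6[\OO:\Z[u]]$. At the new primes take for $\phi_q$ the solution for
$\OO$ from Lemma~\ref{lem: orders}.

Now every $\phi_q(1)$ lies in the span of $1$ and $u$. In the basis $1,u,u^2$,
the maps with this property and with $\tr(\phi\circ u^j)=0$ for $j=0,1,2$ are
$$
\phi=\begin{pmatrix}
x&\tau&Bx-A(y+z)\\
y&-x-s&-\tau-Bz\\
0&z&s
\end{pmatrix}.
$$
Their determinant is $\tau(xz-ys)+G$, where
$$
G=-xs(x+s)+z(y+z)(Bx-Ay).
$$
After a further perturbation, the value $n_q$ of $xz-ys$ at $\phi_q$ is nonzero.

By Dirichlet's theorem there is a rational number $n$, close to $n_q$ for all
$q\in S$, which is a product of powers of primes in $S$ and of $\pm p$ for one
prime $p\notin S$. Since the sign is at our disposal, we can take
$p\equiv2\pmod3$. Choose $x_0\in\Z_p$ with $-2x_0^3=1$. At $p$ take the point
$(x,y,z,s)=(x_0,0,n/x_0,x_0)$. There $xz-ys=n$ and $G\equiv1\pmod p$, so
$(1-G)/n\in\Z_p$.

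Away from $S\cup\{p\}$ the quadric $xz-ys=n$ is isomorphic to $SL_2$. By strong
approximation for $SL_2$, it has a rational point which is close to the chosen
points at $S\cup\{p\}$ and is integral at all other primes. Put $\tau=(1-G)/n$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm: three}}
Let $S$ consist of the primes which ramify in $K$ or for which $I_q\neq\OO_q$.
For $q\in S$ take a solution $(v_q,w_q,\phi_q)$ from Lemma~\ref{lem: local}.

We first choose $v$ and $w$. Write $K\otimes K=K\times L$. The algebra $L$ is
the Galois closure of $K$, or is $K\times K$ if $K$ is Galois. Its elements have
coordinates $\alpha_{ij}$, $i\neq j$. Define $v(\alpha),w(\alpha)\in K$ by
$$
v(\alpha)_i=\alpha_{ij}\alpha_{ik},\qquad w(\alpha)_j=\alpha_{ij}\alpha_{kj},
\qquad\{i,j,k\}=\{1,2,3\}.
$$
These two elements have equal norms. For $q\in S$ consider the six linear
equations $\alpha_{ik}(w_q)_j=\alpha_{kj}(v_q)_i$. They form two cycles of
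length three, each consistent because $\Nm v_q=\Nm w_q$. So their solutions form
a plane, defined over $\Q_q$, on which no coordinate vanishes identically. Take
an invertible $\alpha_q\in L_q$ in this plane. The equations say that
$(v(\alpha_q),w(\alpha_q))$ is a scalar multiple of $(v_q,w_q)$.

Every ray class of a number field contains infinitely many primes of degree one.
Hence there is $\alpha\in L^\times$, close to $\alpha_q$ for $q\in S$, whose
divisor outside $S$ is a single prime of degree one in each field factor of $L$.
If there are two factors, we take these primes over distinct rational primes.
Put $v=v(\alpha)$ and $w=w(\alpha)$. By continuity, $(v,w,\phi_q)$ is a solution
for $I_q$ for each $q\in S$.

Let $p$ be one of the new rational primes. It splits completely in $K$, so
$I_p=\Z_p^3$. Number the coordinates so that $p$ divides $\alpha_{12}$. Then the
valuations of $v$ and $w$ are $(1,0,0)$ and $(0,1,0)$. Let $\phi_p$ be the
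permutation matrix with entries $1$ in positions $12$, $23$ and $31$. The
nonzero entries of $\phi_p'$ are the units $v_2/w_3$, $v_3/w_1$ and $v_1/w_2$.
So $(v,w,\phi_p)$ is a solution for $I_p$. Add the new primes to $S$.

Now apply Lemma~\ref{lem: approx}. For $q\in S$ the resulting $\phi$ and $\phi'$
preserve $I_q$ by continuity. For $q\notin S$ we have $I_q=\OO_q$, and $v,w$ are
units, so \eqref{partner} shows that $\phi'$ preserves $I_q$ together with
$\phi$. Thus $\phi,\phi'\in SL(I)$.

Rescale $v$ and $w$ so that $v$ is a primitive vector of $I$. Put $\phi_1=\phi$
and $\phi_2=(\phi')^{-1}$. Taking $x=h^t$ in \eqref{identity} gives
$$
h^t\phi_2h^t\phi_1h^tv=w\qquad\text{for all }t\in\Z .
$$
The case $t=0$ shows that $w$ is primitive, so $\phi_3w=v$ for some
$\phi_3\in SL(I)$. Repeat these three kicks periodically. For every $t$ the
matrix $f^{(3)}(t)$ has eigenvalue $1$, so it fixes a nonzero integer row
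vector. All the matrices $f^{(3n)}(t)$ fix that vector, and the system is not
mixing. \qed

\end{document}
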